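# When are control band policies optimal? Two-sided impulse control of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inventory or cash balance follows a Lévy process and incurs a convex holding cost. It can be moved up or down at a fixed plus proportional cost. We prove that a four-parameter control band policy is optimal for all costs and discount rates if and only if the Lévy measure is unimodal about zero. In the unimodal case we solve both the discounted and the average cost problem: the band is the unique solution of two scalar equations. Otherwise band policies fail even for piecewise linear holding costs. The same characterization holds for the infinite-horizon stochastic cash balance problem in discrete time.

## 1. Problem and results

### 1.1 The model

Let $X$ be a real Lévy process with $X_0=0$, relative to a filtration satisfying the usual conditions. Throughout, $X\not\equiv0$ and $\mathbb E|X_1|<\infty$. Its generator is
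$$\mathcal L\varphi(x)=\mu\varphi'(x)+\tfrac{\sigma^2}{2}\varphi''(x)+\int[\varphi(x+z)-\varphi(x)-z\varphi'(x)]\,\nu(dz),$$
where $\sigma\ge0$ and $\int(z^2\wedge|z|)\,\nu(dz)<\infty$. In the supremum norm,
$$\|\mathcal L\varphi\|\le C(\|\varphi'\|+\|\varphi''\|).\tag{1}$$

The *cost data* are a discount rate $\beta\ge0$, fixed costs $K,L>0$, unit costs $k,\ell\ge0$, and a convex function $h:\mathbb R\to[0,\infty)$. The right derivative $h'$ satisfies the usual condition
$$h'(-\infty)<-\beta k,\qquad h'(+\infty)>\beta\ell.\tag{2}$$
An adjustment of size $\xi$ costs $c(\xi)=K+k\xi$ if $\xi>0$, and $c(\xi)=L+\ell|\xi|$ if $\xi<0$.

A *policy* consists of stopping times $0\le T_1\le T_2\le\cdots\to\infty$ and nonzero $\mathcal F_{T_i}$-measurable adjustments $\xi_i$. From initial state $x$, put
$$Z_t=x+X_t+\sum_{T_i\le t}\xi_i,\qquad \mathcal C_t=\int_0^te^{-\beta s}h(Z_s)\,ds+\sum_{T_i\le t}e^{-\beta T_i}c(\xi_i).$$
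The cost of the policy is $\mathbb E\,\mathcal C_\infty$ if $\beta>0$, and $\limsup_{t\to\infty}\mathbb E\,\mathcal C_t/t$ if $\beta=0$.

For $d<u$ and $D,U\in(d,u)$, the *band policy* $(d,D,U,u)$ moves the state to $D$ whenever it is at most $d$, and to $U$ whenever it is at least $u$. It is *optimal* if it minimizes the cost among all policies from every initial state.

### 1.2 Previous results

For Brownian motion, band policies were proved optimal by Constantinides and Richard [4] and by Harrison, Sellke and Taylor [6] for linear holding costs. Dai and Yao [5] proved this for convex holding costs satisfying smoothness and growth conditions, under both criteria.

For broad classes of Lévy processes, two simpler problems have been solved: impulse control in one direction [3, 14], and two-sided control without fixed costs [1, 10].

For the full problem with jumps, the results I know of are as follows.

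- Yamazaki [13] computed the cost of a given band for spectrally one-sided processes. He conjectured that a band is optimal under an assumption such as convexity of $h$. He identified existence, uniqueness and verification as the obstacles.
- Lakner and Reed [9] proved a verification theorem that assumes a suitable smooth solution exists. They solved the case of Brownian motion plus exponential jumps.
- Sato and Suzuki [12] treated double-exponential jump diffusions.

In discrete time, Neave [11] showed by example that band policies need not be optimal. He proved optimality for quasi-concave densities when $k=\ell=0$, $K=L$ and the holding cost is symmetric. Chen and Simchi-Levi [2] describe the more complicated policies that can occur in general.

### 1.3 New results

Call $\nu$ **unimodal** if it has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. No symmetry is required, and either side may vanish.

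**Main Theorem.** *An optimal band policy exists for every choice of cost data if and only if $\nu$ is unimodal.*

This follows from two more precise theorems. For $d<u$, let $\tau=\inf\{t\ge0:x+X_t\notin(d,u)\}$ and define
$$g_{d,u}(x)=\mathbb E\Big[\int_0^\tau e^{-\beta t}h'(x+X_t)\,dt+e^{-\beta\tau}\big(\ell\,1_{\{x+X_\tau\ge u\}}-k\,1_{\{x+X_\tau\le d\}}\big)\Big].\tag{3}$$
Thus $g_{d,u}=-k$ on $(-\infty,d]$ and $g_{d,u}=\ell$ on $[u,\infty)$. With $a^\pm=\max(\pm a,0)$, set
$$A(d,u)=\int(g_{d,u}+k)^-dx,\qquad B(d,u)=\int(g_{d,u}-\ell)^+dx.$$

**Theorem 1.** *Let $\nu$ be unimodal, and take any cost data with $\beta\ge0$.*

(a) *Exactly one pair $d<u$ satisfies*
$$A(d,u)=K,\qquad B(d,u)=L.\tag{4}$$

(b) *For this pair and $g=g_{d,u}$, there are $d<D\le U<u$ such that, almost everywhere,*
$$g<-k\ \text{ on }(d,D),\qquad -k\le g\le\ell\ \text{ on }(D,U),\qquad g>\ell\ \text{ on }(U,u).$$

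(c) *The band policy $(d,D,U,u)$ is optimal. If $\beta>0$, the value function is Lipschitz and has derivative $g$ almost everywhere.*

**Theorem 2.** *Let $\nu$ not be unimodal. After replacing $X$ by $-X$ if necessary, there are $\theta,L>0$ such that, for every sufficiently large $\beta$, no band policy is optimal for*
$$h(x)=\beta x^++\theta x^-,\qquad K=k=\ell=\beta^{-2}.$$

Theorem 1 allows any drift and Gaussian part, jumps in both directions, and infinite activity. It covers hyperexponential jump diffusions and all integrable self-decomposable processes. The latter include gamma, variance gamma and normal inverse Gaussian processes, and stable processes of index greater than one. No smoothness or upper growth bound on $h$ is needed.

Theorem 2 applies, for example, to Brownian motion plus compound Poisson demands with lognormal sizes. So Yamazaki's conjecture for convex $h$ is false in general, and Theorem 1 proves it for every process for which it can hold for all cost data.

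Rescaling time turns Theorem 2 into counterexamples at any prescribed positive discount rate. It does not assert that a given non-unimodal process fails at every discount rate, or under average cost. Section 7 gives the discrete-time results.

**Method.** The main new step is Lemma 3. After division by the expected discounted exit time, $g+k$ becomes the resolvent of a stochastically monotone jump process applied to a nondecreasing function. This gives both the shape of $g$ inside the band and the variational inequality outside it.

The lower-bound method and the area conditions (4) come from the Brownian theory [5, 6]. Functionals like (3) are familiar from singular control [10]. Checking stochastic monotonicity by uniformization is classical [8].

## 2. A monotonicity lemma

Let $n$ be a unimodal density with $\lambda=\int n\in(0,\infty)$, and write $\mathcal N\varphi(x)=\int n(y-x)\varphi(y)\,dy$.

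**Lemma 3.** *Let $I$ be a bounded interval and $f:\mathbb R\to\mathbb R$ be nondecreasing. Let $\varphi$ and $m\ge0$ be bounded measurable functions that vanish off $I$ and satisfy*
$$(\beta+\lambda)\varphi=f+\mathcal N\varphi,\qquad(\beta+\lambda)m=1+\mathcal Nm\qquad\text{on }I.$$
*Then*
$$r=\frac{f+\mathcal N\varphi}{1+\mathcal Nm}$$
*is nondecreasing on all of $\mathbb R$, and $r=\varphi/m$ on $I$.*

*Proof.* The equations give $m>0$ on $I$ and $\varphi=rm$ everywhere. Hence $r(1+\mathcal Nm)=f+\mathcal N(rm)$. Equivalently,
$$r=f+Qr,\qquad Qv(x):=\int n(y-x)\,m(y)\,[v(y)-v(x)]\,dy.\tag{5}$$

Work with bounded functions on an arbitrary bounded interval containing $I$. Put $\Lambda=2\lambda\|m\|$ and $\Pi=\mathrm{Id}+Q/\Lambda$. This is a Markov operator. We claim that it preserves nondecreasing functions.

Let $v$ be nondecreasing, $x<x'$, and $\Delta=v(x')-v(x)$. Write $a=n(y-x)$ and $a'=n(y-x')$. Then
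$$a'[v(y)-v(x')]-a[v(y)-v(x)]\ \ge\ -(a+a')\Delta,\tag{6}$$
as the following three cases show.

- If $y>x'$, the left side is $(a'-a)[v(y)-v(x')]-a\Delta$, and $a'\ge a$ by unimodality.
- If $y<x$, it is $(a-a')[v(x)-v(y)]-a'\Delta$, and $a\ge a'$ by unimodality.
- If $x<y<x'$, both differences in (6) have absolute value at most $\Delta$.

Integrating (6) against $m(y)\,dy$ gives $Qv(x')-Qv(x)\ge-\Lambda\Delta$. This proves the claim.

By (5), $r=(f+\Lambda\Pi r)/(1+\Lambda)$. Therefore
$$r=\frac1{1+\Lambda}\sum_{i\ge0}\Big(\frac{\Lambda}{1+\Lambda}\Big)^i\,\Pi^if,$$
which is nondecreasing. ∎

## 3. The shape of $g$

In this section $h$ may be any finite convex function. With $\tau$ as in (3), put
$$m(x)=\mathbb E\int_0^\tau e^{-\beta t}dt.$$
By right continuity of paths, $m>0$ on $(d,u)$.

We use the following theorem of Skorokhod [7, Theorem 15.17]. If $X^j$ are Lévy processes and $X^j_1\to X_1$ in law, they can be coupled so that $\sup_{s\le t}|X^j_s-X_s|\to0$ in probability for every $t$.

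**Lemma 4.** *Let $X^j$ be Lévy processes with $X_1^j\to X_1$ in law, and let $d_j\to d$, $u_j\to u$, where $d<u$. Define $g_j,m_j$ from $X^j,d_j,u_j$. For large $j$ these functions are uniformly bounded, and $g_j\to g_{d,u}$ and $m_j\to m$ almost everywhere. In particular, $A$ and $B$ are continuous.*

*Proof.* Since $X\not\equiv0$, there is $t_0$ with $p:=\mathbb P(|X_{t_0}|>u-d+1)>0$. For large $j$ we have $\mathbb P(|X^j_{t_0}|>u_j-d_j)\ge p/2$. The exit times therefore satisfy
$$\mathbb P(\tau_j>it_0)\le(1-p/2)^i$$
uniformly in $x$. This gives the uniform bounds, and uniform integrability of the random variables defining $g_j$ and $m_j$.

Convergence is trivial for $x\notin[d,u]$, so let $x\in(d,u)$. For $b>0$, put $H_b^\pm=\inf\{t:\pm X_t\ge b\}$. The monotone functions $b\mapsto\mathbb E\exp(-H_b^\pm)$ have countably many discontinuities. So, apart from countably many $x$, the maps $b\mapsto H_b^+$ and $b\mapsto H_b^-$, with values in $[0,\infty]$, are almost surely continuous at $u-x$ and $x-d$ respectively. By Fubini's theorem, for almost every $x$ the process $x+X$ almost surely spends zero time at discontinuities of $h'$. Fix an $x$ with both properties.

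Under the coupling, every subsequence has a further subsequence along which $X^j\to X$ locally uniformly, almost surely. For each small $\varepsilon>0$, all limit points of the passage times of $X^j$ over $u_j-x$ then lie between $H^+_{u-x-\varepsilon}$ and $H^+_{u-x+\varepsilon}$. So these times converge to $H^+_{u-x}$. Likewise the lower passage times converge to $H^-_{x-d}$.

The minimum of these two limits is $\tau<\infty$, and they are distinct by right continuity. Hence $\tau_j\to\tau$, and the side of exit is eventually the same as for $X$. The time integrals converge by bounded convergence, and uniform integrability finishes the proof. ∎

**Lemma 5.** *If $\nu$ is unimodal, there are driftless compound Poisson processes $X^j$ with unimodal Lévy measures whose generators satisfy*
$$\|\mathcal L_j\varphi-\mathcal L\varphi\|\le\kappa_j(\|\varphi'\|+\|\varphi''\|+\|\varphi'''\|),\qquad\kappa_j\to0.\tag{7}$$
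*Moreover, $X_1^j\to X_1$ in law.*

*Proof.* Let $n$ be the density of $\nu$. Put
$$b_j=\mu-\int z\,(n(z)\wedge j)\,dz,\qquad\varepsilon_j=\frac1{j(1+|b_j|)},$$
and let $J_j$ be the open interval between $0$ and $\varepsilon_j\operatorname{sign}b_j$. Take the Lévy density
$$n_j=n\wedge j+\frac{3\sigma^2}{2\varepsilon_j^3}1_{(-\varepsilon_j,\varepsilon_j)}+\frac{2|b_j|}{\varepsilon_j^2}1_{J_j}.$$
It is unimodal and integrable, and has first moment $\mu$. Thus
$$\mathcal L_j\varphi(x)=\mu\varphi'(x)+\int[\varphi(x+z)-\varphi(x)-z\varphi'(x)]\,n_j(z)\,dz.$$
The second summand of $n_j$ has second moment $\sigma^2$, and the third has second moment at most $1/j$. Also $\int(z^2\wedge|z|)(n-j)^+dz\to0$. Taylor's formula gives (7). Applying (7) to $\varphi(x)=e^{i\omega x}$ shows that the characteristic exponents converge. ∎

Fix a smooth probability density $\eta$ supported in $[-1,1]$. Write $\eta_\delta(x)=\eta(x/\delta)/\delta$ and $f^\delta=f*\eta_\delta$.

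**Proposition 6.** *Let $\nu$ be unimodal, $d<u$, and $g=g_{d,u}$. For $\delta>0$, put $\rho_\delta=(\mathcal L-\beta)g^\delta+(h')^\delta$.*

(i) *Off a null set, $(g+k)/m$ and $(g-\ell)/m$ are nondecreasing on $(d,u)$.*

(ii) *$\rho_\delta(x)=0$ for $d+\delta<x<u-\delta$.*

(iii) *If $A(d,u)>0$, then $\rho_\delta(x)\le0$ for $x<u-\delta$. If $B(d,u)>0$, then $\rho_\delta(x)\ge0$ for $x>d+\delta$.*

*Proof.* First let $X$ be driftless compound Poisson, so that $\mathcal L=\mathcal N-\lambda$. Put $\rho=(\mathcal L-\beta)g+h'$, so that $\rho_\delta=\rho*\eta_\delta$. Conditioning on the first jump gives $\rho=0$ and $(\beta+\lambda)m=1+\mathcal Nm$ on $I=(d,u)$. This proves (ii).

Set
$$\varphi=(g+k)1_I,\qquad f=h'+\beta k+(k+\ell)\,\mathcal N1_{[u,\infty)}.$$
The function $f$ is nondecreasing, and on all of $\mathbb R$,
$$\rho=f+\mathcal N\varphi-(\beta+\lambda)(g+k).$$
So Lemma 3 applies, and $(g+k)/m=r$ is nondecreasing on $I$. If $A>0$, then $r$ is negative somewhere in $I$, and hence throughout $(-\infty,d]$. On that half-line $g+k=0$, so $\rho=(1+\mathcal Nm)\,r<0$.

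The statements about $g-\ell$ and $B$ follow in the same way from
$$\varphi=(g-\ell)1_I,\qquad f=h'-\beta\ell-(k+\ell)\,\mathcal N1_{(-\infty,d]}.$$

For general $X$, take $X^j$ from Lemma 5 and keep $d,u$ fixed. By Lemma 4, $g_j\to g$ and $m_j\to m$ boundedly almost everywhere. This gives (i). It also shows that if $A$ or $B$ is positive, the same holds for $X^j$ when $j$ is large.

For fixed $\delta$, the functions $g_j^\delta$ and their first three derivatives are uniformly bounded and converge pointwise to those of $g^\delta$. By (7) and dominated convergence, $\mathcal L_jg_j^\delta\to\mathcal Lg^\delta$ pointwise. So (ii) and (iii) pass to the limit. ∎

## 4. Existence of the band

In Sections 4 and 5, $\nu$ is unimodal. By (2), there are $a_-<a_+$ and $\epsilon>0$ such that
$$h'\le-\beta k-\epsilon\ \text{ on }(-\infty,a_-],\qquad h'\ge\beta\ell+\epsilon\ \text{ on }[a_+,\infty).\tag{8}$$

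**Sliding a band of fixed width.** Fix $w>0$. In formula (3) for $g_{d,d+w}(d+s)$, neither the exit time nor the side of exit depends on $d$. Since $h'$ is nondecreasing, this quantity is nondecreasing in $d$. Hence $A(d,d+w)$ is nonincreasing in $d$, and $B(d,d+w)$ is nondecreasing.

By (3) and (8), $B=0$ when $d=a_--w$, and $A=0$ when $d=a_+$. By continuity, some $d(w)\in[a_--w,a_+]$ satisfies $A/K=B/L$. By monotonicity, the common value is
$$\Phi(w)=\min_{a_--w\le d\le a_+}\ \max\Big\{\frac{A(d,d+w)}K,\frac{B(d,d+w)}L\Big\}.$$
This formula shows that $\Phi$ is continuous. It suffices to find $w$ with $\Phi(w)=1$.

**Narrow bands.** For $w\le1$, the functions $g$ that occur are uniformly bounded, because $\tau$ is at most the exit time of $X$ from $(-1,1)$. Thus $\Phi(w)\to0$ as $w\downarrow0$.

**Wide bands.** Suppose $A(d,u)\le K$ and $B(d,u)\le L$. Then $g$ is the sum of a function with values in $[-k,\ell]$ and a function of $L^1$ norm at most $K+L$. Mollifying at a scale $R\ge1$ gives
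$$-k-C/R\le g^R\le\ell+C/R,\qquad\|(g^R)'\|+\|(g^R)''\|\le C/R,$$
with $C$ independent of $d,u,R$. By (1) and Proposition 6(ii), for $d+R<x<u-R$,
$$(h')^R(x)=(\beta-\mathcal L)g^R(x)\in[-\beta k-C'/R,\ \beta\ell+C'/R].$$
Fix $R$ with $C'/R<\epsilon$. By (8), every such $x$ lies in $(a_--R,a_++R)$. Therefore $u-d\le a_+-a_-+4R$.

It follows that $\Phi(w)>1$ for large $w$. The intermediate value theorem gives a solution of (4). The argument also shows that it can be located by two nested bisections.

**Proof of Theorem 1(b), for any solution of (4).** By Proposition 6(i), there is $D\in[d,u]$ such that $g<-k$ a.e. on $(d,D)$ and $g\ge-k$ a.e. on $(D,u)$. Similarly, there is $U\in[d,u]$ such that $g\le\ell$ a.e. on $(d,U)$ and $g>\ell$ a.e. on $(U,u)$. Since $K,L>0$, we have $d<D$ and $U<u$. Since $-k\le\ell$, we have $D\le U$. ∎

## 5. Optimality and uniqueness

Fix any solution of (4), and let $V$ be an antiderivative of $g$. It is Lipschitz and bounded below. Define
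$$q(y,\xi)=c(\xi)+V(y+\xi)-V(y)=\begin{cases}K+\int_y^{y+\xi}(g+k),&\xi>0,\\[2pt] L-\int_{y+\xi}^y(g-\ell),&\xi<0.\end{cases}\tag{9}$$
By (4), $q\ge0$. By part (b), $q=0$ for every adjustment made by the band policy.

### Step 1: the variational inequality

Let $\tilde h$ equal $h$ on $[d,u]$ and follow supporting lines at $d$ and $u$ outside. It is convex and Lipschitz, $\tilde h\le h$, and it gives the same $g$. For $\delta<(u-d)/4$, set
$$\Gamma_\delta=(\mathcal L-\beta)V^\delta+\tilde h^\delta.$$
Its derivative is the function $\rho_\delta$ of Proposition 6 for $\tilde h$. So $\Gamma_\delta$ equals a constant $\gamma_\delta$ on $(d+\delta,u-\delta)$, and is at least $\gamma_\delta$ everywhere.

Evaluating the identity $\Gamma_\delta*\eta_{\delta'}=\Gamma_{\delta'}*\eta_\delta$ at $(d+u)/2$ shows that $\gamma_\delta=\gamma$ does not depend on $\delta$. If $\beta>0$, choose the additive constant in $V$ so that $\gamma=0$. In all cases,
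$$(\mathcal L-\beta)V^\delta+\tilde h^\delta\ge\gamma\ \text{ on }\mathbb R,\qquad\text{with equality on }(d+\delta,u-\delta).\tag{10}$$

### Step 2: the lower bound

Take any policy, and let $Y_i$ be the state to which $\xi_i$ is applied. Itô's formula gives
$$e^{-\beta t}V^\delta(Z_t)=V^\delta(x)+\int_0^te^{-\beta s}(\mathcal L-\beta)V^\delta(Z_s)\,ds+\sum_{T_i\le t}e^{-\beta T_i}\big[V^\delta(Y_i+\xi_i)-V^\delta(Y_i)\big]+M_t.$$
Here $M$ is a mean-zero martingale, because $V^\delta$ is Lipschitz and $\int(z^2\wedge|z|)\,\nu(dz)<\infty$.

Add $\mathcal C_t$, use (10) and $\tilde h^\delta\le h+C\delta$, and take expectations. The analogue of $q$ for $V^\delta$ is an average of values of $q$, so it is nonnegative. Since $V^\delta\to V$ uniformly, Fatou's lemma gives
$$\mathbb E\,\mathcal C_t+e^{-\beta t}\,\mathbb EV(Z_t)\ \ge\ V(x)+\gamma t+\mathbb E\sum_{T_i\le t}e^{-\beta T_i}q(Y_i,\xi_i).\tag{11}$$

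By (8), $V\le C(1+h)$. Suppose the policy has finite cost.

If $\beta>0$, then $e^{-\beta t}\,\mathbb E[1+h(Z_t)]$ is integrable in $t$, so it tends to zero along a sequence $t\to\infty$. By (11), the cost is at least $V(x)$.

If $\beta=0$, then $\mathbb Eh(Z_t)$ is bounded along a sequence $t\to\infty$. Dividing (11) by $t$ along that sequence shows that the cost is at least $\gamma$.

### Step 3: the band attains the bound

Let $y\in(d,u)$. Let $\tau$ and $\tau_\varepsilon$ be the exit times of $y+X$ from $(d,u)$ and from $(d+\varepsilon,u-\varepsilon)$. Apply Dynkin's formula to $V^\delta$ at $t\wedge\tau_\varepsilon$ with $\delta<\varepsilon$, use the equality in (10), and let $\delta\downarrow0$.

As $\varepsilon\downarrow0$, quasi-left continuity of $X$ gives $\tau_\varepsilon\uparrow\tau$ and $X_{t\wedge\tau_\varepsilon}\to X_{t\wedge\tau}$ almost surely. Since $\mathbb E\sup_{s\le t}|X_s|<\infty$, dominated convergence yields
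$$V(y)=\mathbb E\Big[\int_0^{t\wedge\tau}e^{-\beta s}\big(h(y+X_s)-\gamma\big)ds+e^{-\beta(t\wedge\tau)}V(y+X_{t\wedge\tau})\Big].$$

Apply this identity between successive adjustments of the band policy. The strong Markov property and $q=0$ give
$$\mathbb E\big[\mathcal C_{t\wedge T_i}+e^{-\beta(t\wedge T_i)}V(Z_{t\wedge T_i})\big]=V(x)+\gamma\,\mathbb E[t\wedge T_i].$$
Every adjustment restarts the process at $D$ or $U$, and the exit times from these two points are positive. So $\mathbb Ee^{-T_i}$ decays geometrically, and $T_i\to\infty$. Since $Z$ stays in $(d,u)$, letting $i\to\infty$ gives
$$\mathbb E\,\mathcal C_t+e^{-\beta t}\,\mathbb EV(Z_t)=V(x)+\gamma t.\tag{12}$$
Thus the band costs $V(x)$ if $\beta>0$, and $\gamma$ if $\beta=0$. This proves Theorem 1(c).

### Step 4: uniqueness

By part (b), $d=\operatorname{ess\,inf}\{x:g(x)<-k\}$ and $u=\operatorname{ess\,sup}\{x:g(x)>\ell\}$. So it suffices to show that $g$ is determined almost everywhere. For $\beta>0$ this follows from part (c).

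Let $\beta=0$, and take two solutions of (4), indexed by $1$ and $2$. They have the same $\gamma$, namely the optimal cost. The function $W=V_1-V_2$ is continuous, and is constant on $(-\infty,d_1\wedge d_2]$ and on $[u_1\vee u_2,\infty)$. So it attains its maximum at some $x$.

Run the second band policy from $x$. Subtracting (12) for $V_2$ from (11) for $V_1$ gives
$$\mathbb EW(Z_t)\ge\max W+\mathbb E\sum_{T_i\le t}q_1(Y_i,\xi_i).$$
Hence almost surely $q_1=0$ at every adjustment and, by right continuity, $W(Z_t)=\max W$ for all $t$.

Assume $\mathbb P(X_1<0)>0$; the case $\mathbb P(X_1>0)>0$ is symmetric. Then $\mathbb P(X_t<d_2-u_2)>0$ for some $t$. So with positive probability there is an upward adjustment, from some $y\le d_2$ to $D_2$. For this adjustment $q_1=q_2=0$, and therefore $W(y)=W(D_2)=\max W$.

By (9), $q_1=0$ also means that $(y,D_2)$ carries all of the negative part of $g_1+k$. This forces $y\le d_1$. Thus $\max W=W(-\infty)$. Exchanging the two solutions gives $\min W=W(-\infty)$. So $W$ is constant, and Theorem 1 is proved. ∎

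## 6. Necessity: proof of Theorem 2

A Lévy measure is unimodal exactly when both of its tail functions are convex on $(0,\infty)$. After reflection, we may assume that $\bar\nu(s)=\nu((s,\infty))$ is not convex.

For $L>0$, put $\psi(x)=x^+\wedge L$ and
$$F(y)=\int\psi(y+z)\,\nu(dz)=\int_{-y}^{L-y}\bar\nu(s)\,ds,\qquad y<0.$$
This function is continuous, nonnegative and nondecreasing. As $L\downarrow0$, $F(-s)/L\to\bar\nu(s)$ for every $s>0$. So we can fix $L$ for which $F$ is not convex.

For large $\beta$, waiting at $y<0$ will cost about $\Psi(y)/\beta$, where
$$\Psi(y)=F(y)+\theta|y|.$$
We choose $\theta$ so that $\Psi$ rises and then falls again to the right of its minimum.

### Step 1: choice of $\theta$

*There are $\theta>0$ and $y_0<y_1<y_2<y_3<0$ such that*
$$\Psi(y_0)<\inf_{[y_1,0)}\Psi,\qquad\Psi(y_3)<\Psi(y_2).\tag{13}$$

Let $F_*$ be the greatest convex minorant of $F$ on $(-\infty,0)$. Choose $y_2$ with $F(y_2)>F_*(y_2)$. Let $p$ be a supporting line of $F_*$ at $y_2$, with slope $\theta_0$. Then $G=F-p\ge0$ and $G(y_2)>0$.

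Suppose $G$ were bounded away from zero on $[y_2,0)$. Then $p(y)+\varepsilon'(y-y_2+\varepsilon)^+$ would be a convex minorant of $F$ for small $\varepsilon,\varepsilon'>0$. It exceeds $F_*$ at $y_2$, which is impossible. So $G(y_3)<G(y_2)$ for some $y_3\in(y_2,0)$.

Since $F$ is nondecreasing, this forces $\theta_0>0$. Thus $G$ grows at least linearly at $-\infty$. If $G$ had no zero to the left of $y_2$, then $p(y)+\varepsilon'(y_2+\varepsilon-y)^+$ would give the same contradiction. So $G(y_0)=0$ for some $y_0<y_2$.

Choose $y_1\in(y_0,y_2)$ and $\theta=\theta_0-\kappa$. Then $\Psi(y)=G(y)+\kappa y+\text{const}$, and (13) holds for small $\kappa>0$.

The cost data of Theorem 2 satisfy (2) for large $\beta$. Suppose that along some sequence $\beta\to\infty$ a band policy is optimal. Its parameters and its cost function $V$ depend on $\beta$. All limits below are along this sequence.

### Step 2: first-order bounds

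Put $e_\beta=\beta\,\mathbb E\int_0^\infty e^{-\beta t}|X_t|\,dt$, which tends to zero. Before the time $T$ of the first downward adjustment, $Z_t\ge x+X_t$, and so $h(Z_t)\ge\beta(x^+-|X_t|)$. Hence
$$V(x)\ge\mathbb E\big[(1-e^{-\beta T})x^++e^{-\beta T}L\big]-e_\beta\ge\psi(x)-e_\beta.\tag{14}$$

Never adjusting costs at most $x^++\theta x^-/\beta+(1+\theta/\beta)e_\beta$. For $x>0$, moving to $0$ and never adjusting again costs at most $L+\ell x+(1+\theta/\beta)e_\beta$. Therefore
$$V(x)\le\psi(x)+e'_\beta(1+|x|)\quad\text{for all }x,\qquad e'_\beta\to0.\tag{15}$$

### Step 3: an upper bound

We claim that
$$\limsup\beta V(y)\le\Psi(y)\qquad\text{for each }y<0.\tag{16}$$
Fix $0<\varepsilon<|y|$ and let $\tau=\inf\{t:|X_t|\ge\varepsilon\}$. Compare with the policy that waits until $\tau$ and then follows the band. By (15),
$$V(y)\le\frac{\theta(|y|+\varepsilon)}\beta+\mathbb E\big[e^{-\beta\tau}\psi(y+X_\tau)\big]+e'_\beta\,\mathbb E\big[e^{-\beta\tau}(1+|y+X_\tau|)\big].$$

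The variable $\psi(y+X_\tau)$ vanishes unless $X$ jumps at $\tau$. By the compensation formula, the second term equals
$$\mathbb E\int_0^\tau e^{-\beta t}F(y+X_t)\,dt\le F(y+\varepsilon)/\beta.$$

For the third term, let $\chi(z)=\sqrt{1+z^2}-1$. Dynkin's formula and Fatou's lemma give $\mathbb E[e^{-\beta\tau}\chi(X_\tau)]\le\|\mathcal L\chi\|/\beta$. Also $1+|y+z|\le C\chi(z)$ for $|z|\ge\varepsilon$. So the third term is $o(1/\beta)$. Letting $\beta\to\infty$ and then $\varepsilon\downarrow0$ proves (16).

### Step 4: a lower bound and the contradiction

For $0<\varepsilon<|y_3|$, define on all of $\mathbb R$
$$\Psi_\varepsilon(y)=\theta y^-+\int_{(\varepsilon,\infty)}\psi(y+z)\,\nu(dz)\ \ge0.$$
For $y\le-\varepsilon$ it equals $\Psi(y)$. For $y>-\varepsilon$ it is at least $F(-\varepsilon)=\Psi(-\varepsilon)-\theta\varepsilon$. By (13), we can fix $\varepsilon$ so that
$$\inf_{y\ge y_1}\Psi_\varepsilon(y)>\Psi(y_0).\tag{17}$$

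Let $S$ be the time of the first jump of $X$ larger than $\varepsilon$. Under the band policy, the strong Markov property at $S$ and the compensation formula give
$$V(x)\ge\mathbb E\int_0^Se^{-\beta t}\Big[h(Z_t)+\int_{(\varepsilon,\infty)}V(Z_t+z)\,\nu(dz)\Big]dt.$$
By (14),
$$\beta V(x)\ge\beta\,\mathbb E\int_0^Se^{-\beta t}\Psi_\varepsilon(Z_t)\,dt-\bar\nu(\varepsilon)e_\beta.\tag{18}$$
Note that $\beta\,\mathbb E\int_0^Se^{-\beta t}dt\to1$.

If $d\ge y_1$, then $Z_t\ge y_1$ for all $t$. For large $\beta$, (17) and (18) would then contradict (16) at $y_0$. So eventually $d<y_1$. Also $V(y_3)\to0$, while $V\ge L$ on $[u,\infty)$. So eventually $u>y_3$.

Consequently, from $y_2$ we have $Z=y_2+X$ until this process leaves $(y_1,y_3)$. That time is positive and does not depend on $\beta$. By (18) and right continuity,
$$\liminf\beta V(y_2)\ge\Psi(y_2).$$

On the other hand, optimality gives $V(y_2)\le K+k(y_3-y_2)+V(y_3)$. Since $K=k=\beta^{-2}$, (16) and (13) yield
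$$\limsup\beta V(y_2)\le\Psi(y_3)<\Psi(y_2).$$
This contradiction proves Theorem 2, and with it the Main Theorem. ∎

## 7. The discrete-time cash balance problem

Let $\zeta_1,\zeta_2,\dots$ be i.i.d., integrable, and not almost surely zero. In period $j\ge0$ the controller observes $x_j$, chooses $y_j$, and pays $c(y_j-x_j)+H(y_j)$, where $c(0)=0$. Then $x_{j+1}=y_j+\zeta_{j+1}$.

The horizon is infinite and the discount factor is $\alpha\in(0,1]$, with $\alpha=1$ meaning average cost. The function $H:\mathbb R\to[0,\infty)$ is convex, with $H'(-\infty)<-(1-\alpha)k$ and $H'(+\infty)>(1-\alpha)\ell$.

**Corollary 7.** *An optimal band policy exists for all such $\alpha,H,K,L,k,\ell$ if and only if the law of $\zeta_1$ is unimodal about $0$, with an atom at $0$ allowed.*

*Proof.* Let $N$ be an independent rate-one Poisson process with epochs $0=S_0<S_1<\cdots$. Put
$$X_t=\zeta_1+\dots+\zeta_{N_t},\qquad\beta=\frac{1-\alpha}\alpha,\qquad h=\frac H\alpha.$$
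Then $\nu$ is the law of $\zeta_1$ restricted to $\mathbb R\setminus\{0\}$, and (2) holds. Any discrete-time policy can be run at the epochs $S_j$, with decisions independent of $N$. Band policies correspond to band policies.

This correspondence preserves costs. For $\alpha<1$, that follows from
$$\mathbb Ee^{-\beta S_j}=\alpha^j,\qquad\mathbb E\int_{S_j}^{S_{j+1}}e^{-\beta t}dt=\alpha^{j+1}.$$
For $\alpha=1$, let $J(j)$ be the expected cost of the first $j$ periods. In $\mathbb E\,\mathcal C_t$, the adjustment cost of period $j$ has weight $\mathbb P(N_t\ge j)$, and its holding cost has weight $\mathbb P(N_t\ge j+1)$. Hence
$$\mathbb EJ(N_t)\le\mathbb E\,\mathcal C_t\le\mathbb EJ(N_t+1).$$
Since $J$ is nondecreasing and $N_t/t\to1$ in $L^1$, the two upper average costs agree.

Sufficiency now follows from Theorem 1. For necessity, every comparison policy in Section 6 acts only at the epochs $S_j$ and makes decisions independent of $N$. Each is therefore a discrete-time policy, and the proof of Theorem 2 applies unchanged. ∎
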